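\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\calC}{{\cal C}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\Ni}{N_{\mathrm{i}}}
\newcommand{\Ei}{E_{\mathrm{i}}}
\newcommand{\Ee}{E_{\emptyset}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Neyman--Pearson Tradeoff \\ for Universal Erasure and List Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that does not know the channel can compare empirical mutual informations
through a weighting function and answer with an erasure or a list. Moulin (2008) found
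the error exponents attained by such decoders, and the best weighting function for a
compound class of discrete memoryless channels. We give a short proof of these results.
Both error measures are controlled by one number attached to the code. This number
depends neither on the channel nor on the weighting function, and its mean over random
constant-composition codes is polynomial in the blocklength. The weighting function is
then optimized without being inverted, and one tangent argument covers all rates.

The bounds hold at every blocklength, and one code serves all channels and all weighting
functions. Two clauses of the original statements are shown to be false as printed and
are proved in amended form. In particular, when the sphere-packing exponent of the class
is convex and differentiable, a rule of Csisz\'ar--K\"orner form remains optimal below
the critical rate.
\end{abstract}

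\section{Introduction}

With constant-composition codes, the Maximum Mutual Information (MMI) decoder attains the
random-coding exponent of every discrete memoryless channel (DMC) \cite{CK}. Once the
receiver may erase or return a list, there are two exponents to balance, and it is less
clear what ignorance of the channel costs.

Forney \cite{Forney} found the optimal rule for a known channel. Csisz\'ar and K\"orner
\cite[Theorem~5.11]{CK} proposed a two-parameter universal rule and analyzed it with their
packing lemma. Moulin \cite{Moulin} replaced the two parameters by an arbitrary monotone
weighting function. He derived the resulting exponents, optimized the function in the
Neyman--Pearson sense, and gave conditions under which Forney's exponents are attained
throughout a class of channels. Some conditions are needed, as Huleihel, Weinberger and
Merhav \cite{HWM} later showed.

The proof in \cite{Moulin} decomposes each error event over type classes, splits the
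erasure event into two subevents, and writes the answer in terms of the inverse weighting
function. It then differentiates this inverse and examines three parameter ranges in turn.
Sabbag and Merhav \cite{SM} use the same split for channels with side information.
Weinberger and Merhav \cite{WM} find exact exponents and optimal thresholds for related
likelihood-based rules. Elkayam and Feder \cite{EF1,EF2} give a one-shot analysis, whose
exponents correspond to the special weighting function $\Delta+|t|^+$.

Our aim is to prove Moulin's main results \cite[Props.~4.2, 5.1, 5.3, 5.5]{Moulin} with
less machinery. We bound both error measures pointwise by the same expression, from which
the channel cancels. The exponents emerge in a form that needs no inverse function, and
the explicit solutions follow from one observation about convex functions.

Several ingredients are borrowed. Our figure of merit for a code plays the role of the
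packing lemma of \cite{CK}, and the sums that bound its mean are Shtarkov's \cite{Shtarkov}.
Bounding an error probability by the mean of an exponentiated score is a familiar device;
see \cite{LF,EF2}. The idea of looking for the pointwise smallest feasible weighting
function is Moulin's.

Two clauses of \cite{Moulin} cannot be proved as printed.\footnote{All references are to
the arXiv text, which we have not compared with the journal version.} They are the formulas
of Prop.~5.3(iii)--(iv) and the minimax equality that ends Prop.~5.5. We prove the correct
formula for the first, and the second under an additional hypothesis that is necessary
whenever the erasure exponent is positive.

Sec.~\ref{sec:decoding} defines the decoders. The main results are stated in
Secs.~\ref{sec:exponents} and \ref{sec:optimal}, illustrated in Sec.~\ref{sec:BSC}, and
discussed in Sec.~\ref{sec:discussion}. Appendices~\ref{app:bound} and \ref{app:tangent}
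contain the two proofs not given in the text. Appendix~\ref{app:amend}, which the proofs
do not use, gives counterexamples to the two printed clauses.

\subsection{Notation}

The alphabets $\calX$ and $\calY$ are finite, logarithms are in base 2, and
$|t|^+=\max(0,t)$. For an input distribution $P$ and channels $V,W$, we write $I(P,V)$ for
mutual information and $D(V\|W|P)$ for conditional divergence. For sequences of length $N$,
the quantities $H(\by|\bx)$ and $I(\bx;\by)$ are computed from the joint type. A sum
containing $+\infty$ equals $+\infty$, as do $1/0$ and an infimum over the empty set;
also $0\cdot\infty=0$.

We use three elementary facts about types \cite[Ch.~1, \S2]{CK}. There are at most
$K=(N+1)^{|\calX||\calY|}$ joint types. If $\bx$ has type $P$ and $\by$ has conditional
type $V$ given $\bx$, then
\begin{equation}
   W^N(\by|\bx)=2^{-N[H(\by|\bx)+D(V\|W|P)]}. \label{eq:lik}
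\end{equation}
Finally, the set $T_P$ of sequences of type $P$ satisfies
\begin{equation}
   |T_P|\ge (N+1)^{-|\calX|}\,2^{NH(P)}. \label{eq:size}
\end{equation}

\section{Erasure and List Decoding}
\label{sec:decoding}

\subsection{Known Channel}

A code $\calC$ of rate $R>0$ has $M=\lceil 2^{NR}\rceil$ codewords $\bx(1),\dots,\bx(M)$.
A uniformly distributed message is sent over a DMC $W$, and the decoder returns a possibly
empty list. Let $\Ni$ be the number of incorrect messages on the list, and $\calE_\emptyset$
the event that the transmitted message is not on it. This event includes erasures.
For lists of size at most one, $\eE[\Ni]$ is the undetected-error probability.

Forney's rule compares the likelihood of a message with the sum of all other likelihoods.
For symmetric channels and a range of values of $\Delta$, it attains the exponent
$E_{sp}(R)+\Delta$ for $\eE[\Ni]$ and $E_{sp}(R+\Delta)$ for $\Pr[\calE_\emptyset]$, where
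$E_{sp}$ is the sphere-packing exponent \cite{Forney}.

\subsection{Weighted MMI Decoders}

Given the output $\by$, assign to message $m$ the score $z_m=I(\bx(m);\by)-R$. A
{\em weighting function} is a nondecreasing function $F:\rR\to[-\infty,\infty)$.
Moulin's decoder lists $m$ if and only if
\begin{equation}
   z_m>F(z_i)\qquad\mbox{for all } i\ne m. \label{eq:rule}
\end{equation}
In \cite{Moulin}, $F$ is real and continuous on $[-R,H(P)-R]$, where $P$ is the composition
of the code; we extend such a function by constants. If $F(t)\ge t$ for all $t$, at most one
message is listed. The Csisz\'ar--K\"orner rule is $F(t)=\Delta+\lambda|t|^+$.

Draw the codewords independently and uniformly from $T_{P_N}$, where the types $P_N$ tend
to $P$. As in \cite[(3.5)--(3.6)]{Moulin}, a pair of exponents $\{a(W),b(W)\}$ is
{\em universally attainable} over a class $\scrW$ if, for every $\epsilon>0$ and all
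$N>N_0(\epsilon)$, the ensemble averages satisfy
\[ \eE[\Ni]\le 2^{-N[a(W)-\epsilon]},\qquad
   \Pr[\calE_\emptyset]\le 2^{-N[b(W)-\epsilon]},\qquad \forall\, W\in\scrW. \]

\section{Error Exponents}
\label{sec:exponents}

Fix $R$ and $P$, and measure the argument of the sphere-packing exponent from $R$:
\[ e_W(t)=E_{sp}(R+t,P,W)=\min_{V:\;I(P,V)\le R+t}D(V\|W|P). \]
This function is nonincreasing. It is convex because $D$ and $I$ are convex in $V$, and
lower semicontinuous in $(t,W)$ because $V$ ranges over a compact set. Define
\begin{equation}
   \Ei(W,F)=\inf_{t\in\rR}\,[\,e_W(t)+F(t)\,],\qquad
   \Ee(W,F)=\inf_{t\ge0}\,[\,t+e_W(F(t))\,]. \label{eq:exp}
\end{equation}
Each is an infimum over pairs $(t,V)$. Minimizing over $t$ first gives
\begin{equation}
   \inf_V\,[\,D(V\|W|P)+g(I(P,V)-R)\,], \label{eq:single}
\end{equation}
with $g=F$ for $\Ei$ and $g(z)=\inf\{t\ge0:F(t)\ge z\}=|F^{-1}(z)|^+$ for $\Ee$. Thus
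(\ref{eq:exp}) are the exponents $E_{r,F}$ and $E_{r,|F^{-1}|^+}$ of \cite{Moulin}.

To a code $\calC$ we attach the number
\begin{equation}
   \Lambda(\calC)=\frac1M\sum_{m}\sum_{\by}2^{-NH(\by|\bx(m))}\,S_m(\by),
   \qquad S_m(\by)=1+\sum_{i\ne m}2^{Nz_i}. \label{eq:Lambda}
\end{equation}
The next result contains \cite[Prop.~4.2]{Moulin}.

\begin{proposition} \label{prop:bound}
{\bf (i)} For every code $\calC$ with codewords of type $P$, every channel $W$ and every
weighting function $F$,
\[ \eE[\Ni]\le\Lambda(\calC)\,2^{-N\Ei(W,F)},\qquad
   \Pr[\calE_\emptyset]\le\Lambda(\calC)\,2^{-N\Ee(W,F)}. \]
{\bf (ii)} If the codewords are independent and uniform on $T_P$, then
$\eE[\Lambda(\calC)]\le 2(N+1)^{|\calX|}K^2$.

\noindent
{\bf (iii)} For any distribution $P$ and any real, continuous $F$, the pair
$\{\Ei(W,F),\Ee(W,F)\}$ is universally attainable over every class on which it is bounded.
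Truncated at an arbitrary finite level, it is universally attainable over all DMCs.
\end{proposition}

The proof is in Appendix~\ref{app:bound}, and its idea is as follows. Either kind of error
requires an atypical channel output, a high competing score, or both. The first costs a
divergence, which cancels against the divergence in (\ref{eq:lik}). The second is paid for
by $S_m$. What remains is (\ref{eq:Lambda}).

By (i) and (ii), a single code of type $P$ attains the exponents for all $W$ and all $F$.
As in the definition of \cite{Moulin}, these exponents are one-sided guarantees.\footnote{
Matching lower bounds fail in general. With $F\equiv\log|\calX|$ nothing is ever listed.
With $|\calY|=2$, $P$ uniform on four letters, $R=1/2$ and $F(t)=2t-2$, every message is
always listed. Yet $\Ei$ is finite in the first case and $\Ee$ in the second.}

\section{Optimal Weighting Functions}
\label{sec:optimal}

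Let $\scrW$ be a compact class, and put
\[ e(t)=E_{sp}(R+t,P,\scrW)=\min_{W\in\scrW}e_W(t). \]
We assume $e(0)<\infty$. Since infima commute, the worst-case exponents $\Ei(\scrW,F)$ and
$\Ee(\scrW,F)$ are given by (\ref{eq:exp}) with $e$ in place of $e_W$.

Fix a level $\alpha$ and let $\Delta=\alpha-e(0)$. Call $F$ {\em feasible} if
$\Ei(\scrW,F)\ge\alpha$. The Neyman--Pearson problem asks for the supremum $\Ee^L(\alpha)$
of $\Ee(\scrW,F)$ over feasible $F$. We solve it for each $P$; the value can afterwards be
maximized over $P$. The first two statements give \cite[Prop.~5.1, Cor.~5.2]{Moulin}.

\begin{proposition} \label{prop:opt}
A weighting function is feasible if and only if it is everywhere at least
\[ F^{L*}(t)=\alpha-E_{sp}(R+t,P,\scrW). \]
Both $F^{L*}(t)$ and $F^{L*}(|t|^+)$ are optimal. Their exponents are $\alpha$ and
\begin{equation}
   \Ee^L(\alpha)=\inf_{t\ge0}\,[\,t+e(\alpha-e(t))\,]. \label{eq:value}
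\end{equation}
Among functions with $F(t)\ge t$, an optimal one is $F^*(t)=\max\{t,F^{L*}(t)\}$. Its
incorrect-message exponent is $\max\{\alpha,\,\inf_t[t+e(t)]\}$.
\end{proposition}
{\em Proof.} Feasibility says that $e(t)+F(t)\ge\alpha$ for all $t$. By (\ref{eq:exp}),
$\Ee$ is nonincreasing in $F$ and depends only on the values of $F$ on $[0,\infty)$.
Hence any feasible function that is smallest on $[0,\infty)$ is optimal. The exponents
follow by substitution. \hfill$\Box$

\begin{corollary}
If $R\ge\min_{W\in\scrW}I(P,W)$ and $\alpha\ge0$, then the threshold rule $F\equiv\Delta$
is optimal, with exponents $\Delta$ and $0$.
\end{corollary}
{\em Proof.} Here $e=0$ on $[0,\infty)$, so $F^{L*}(|t|^+)\equiv\alpha=\Delta$ and
(\ref{eq:value}) vanishes. \hfill$\Box$

\medskip
When $e$ is continuous on $[0,\infty)$, as it is taken to be in \cite{Moulin}, the optimizer
$F^{L*}(|t|^+)$ is real and continuous, so Prop.~\ref{prop:bound}(iii) applies to it.
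The same proof also gives the relative minimax result \cite[Prop.~6.1]{Moulin}. The
constraints $\Ei(W,F)\ge\alpha(W)$, $W\in\scrW$, say that
$F\ge\sup_W[\alpha(W)-e_W]$, and this least solution is best for every $W$ at once.

Now suppose that $e$ is convex. Let $s(t)\in[0,\infty]$ be the magnitude of its right
derivative, with $s(t)=\infty$ where $e(t)=\infty$, and define $s_W$ likewise from $e_W$.
Rates $R+u$ and $R+v$ are {\em conjugate} if $s(u)s(v)=1$. Let $R_\infty$ be the least rate
at which $E_{sp}(\cdot,P,\scrW)$ is finite. It exists because finiteness of $D(V\|W|P)$
depends on $W$ only through its support.

\begin{proposition} \label{prop:tangent}
Assume that $e$ is convex, $s(0)<\infty$ and $R+\Delta\ge R_\infty$.

\noindent
{\bf (i)} If $s(0)s(\Delta)\le1$, the optimal exponents are
\[ \alpha=E_{sp}(R,P,\scrW)+\Delta,\qquad \Ee^L(\alpha)=E_{sp}(R+\Delta,P,\scrW). \]
They are achieved by $F(t)=\Delta+\lambda|t|^+$ for every real $\lambda$ with
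$s(0)\le\lambda\le1/s(\Delta)$.

\noindent
{\bf (ii)} If $s(0)s(\Delta)>1$ and $E_{sp}(\cdot,P,\scrW)$ is differentiable above
$R_\infty$, there are conjugate rates $R+u$ and $R+v$ with $u>0$ and $e(u)+v=\alpha$.
For any such pair, the optimal exponents are
\[ \alpha=E_{sp}(R+u,P,\scrW)+v,\qquad \Ee^L(\alpha)=E_{sp}(R+v,P,\scrW)+u. \]
They are achieved by $F(t)=v+\lambda(|t|^+-u)$ with $\lambda=s(u)$.
\end{proposition}
{\em Proof}: see Appendix~\ref{app:tangent}.

\medskip
Part (i) contains \cite[Prop.~5.3(i)--(ii)]{Moulin}, which assumes
$\Delta\ge|R^{conj}-R|^+$, where $R^{conj}$ is conjugate to $R$. Indeed, $s$ is
nonincreasing. So either $s(\Delta)\le s(0)\le1$, or $s(0)>1$ and
$s(\Delta)\le s(R^{conj}-R)=1/s(0)$. Part (ii) covers the remaining values of $\Delta$ in
\cite[Prop.~5.3(iii)--(iv)]{Moulin}, under the differentiability assumed there, and corrects
the formulas. Its optimizer again has the Csisz\'ar--K\"orner form, with offset $v-\lambda u$.

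We come to the conditions under which the decoder need not know the channel.

\begin{proposition} \label{prop:universal}
Let $\Delta\ge0$ and $\lambda<\infty$ satisfy $s_W(0)\le\lambda\le1/s_W(\Delta)$ for all
$W\in\scrW$.

\noindent
{\bf (i)} The function $F(t)=\Delta+\lambda|t|^+$ universally attains
\[ \{\,E_{sp}(R,P,W)+\Delta,\;\;E_{sp}(R+\Delta,P,W)\,\} \]
over $\scrW$. For each $W$, this pair is optimal even among weighting functions designed
for that $W$ alone.

\noindent
{\bf (ii)} If one channel in $\scrW$ minimizes both $e_W(0)$ and $e_W(\Delta)$, then for
$\alpha=e(0)+\Delta$,
\begin{equation}
   \inf_{W\in\scrW}\;\sup_{G:\;\Ei(W,G)\ge\alpha}\Ee(W,G)
   \;=\;\Ee^L(\alpha)\;=\;e(\Delta). \label{eq:game}
\end{equation}
\end{proposition}
{\em Proof.} Apply Prop.~\ref{prop:tangent}(i) to each singleton $\{W\}$. The exponents are
bounded on $\scrW$, since $e_W$ has slope at least $-\lambda$ on $[0,\infty)$ and vanishes
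at $\log|\calX|$. So Prop.~\ref{prop:bound}(iii) gives (i). Minimizing over $W$ shows that
$F$ is feasible and $\Ee^L(\alpha)\ge e(\Delta)$. The left side of (\ref{eq:game}) is at
least $\Ee^L(\alpha)$. It is at most $e(\Delta)$, by (i) for the common minimizer.
\hfill$\Box$

\medskip
The hypotheses of \cite[Prop.~5.5]{Moulin} imply the slope condition above, so part (i)
gives its universality statement. Part (ii) is its minimax equality at the given $P$, with
a hypothesis added. If $P$ maximizes the left side of (\ref{eq:game}), the equality
persists after both sides are maximized over $P$.

\section{Compound Binary Symmetric Channel}
\label{sec:BSC}

Let $P$ be uniform, and let $\scrW$ be an interval of binary symmetric channels whose
largest crossover probability is $\rho\in(0,1/2)$. The noisiest channel is worst at every
rate, so $e$ is convex and the added hypothesis of Prop.~\ref{prop:universal}(ii) holds.

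Write $h$ and $d$ for binary entropy and divergence, and $\mu(q)=(1-q)/q$. At the rate
$1-h(q)$, where $\rho<q<1/2$, the sphere-packing exponent is $d(q\|\rho)$. Its slope has
magnitude $\log\mu(\rho)/\log\mu(q)-1$. Hence the rates $R+u=1-h(q_1)$ and $R+v=1-h(q_2)$
are conjugate exactly when $\mu(q_1)\mu(q_2)=\mu(\rho)$, and Prop.~\ref{prop:tangent}(ii)
reads
\[ \alpha=d(q_1\|\rho)+1-h(q_2)-R,\qquad
   \Ee^L(\alpha)=d(q_2\|\rho)+1-h(q_1)-R. \]

As a check, put $T=\alpha-\Ee^L(\alpha)=(q_1-q_2)\log\mu(\rho)$. Then $\Ee^L(\alpha)$ is
the minimum of the convex function $d(q\|\rho)+1-h(q+T/\log\mu(\rho))-R$, reached at $q=q_2$.
The same function is minimized in the exact exponent of Forney's decoder with threshold $T$
on the known channel \cite[Cor.~2]{SBM}; see also \cite{HWM}.

\section{Discussion}
\label{sec:discussion}

The argument separates the code from the decoder. All the probability theory lies in the
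bound on $\eE[\Lambda(\calC)]$, which involves neither $W$ nor $F$. The decoder enters
through two pointwise implications, one for each kind of error. This removes the
decomposition of error events over type classes and the split of the erasure event.

The form (\ref{eq:exp}) does the same for the optimization. In it, $F$ appears once outside
and once inside the sphere-packing function. The calculus of inverse functions is not
needed, nor is the comparison of derivatives in \cite[Lemma~5.4]{Moulin}, and one argument
handles all the parameter ranges. As in \cite{Moulin}, optimality refers to the rules
(\ref{eq:rule}) and the exponents (\ref{eq:exp}), not to arbitrary decoders.

\appendix

\section{Proof of Proposition~\ref{prop:bound}}
\label{app:bound}

{\bf (i)} Fix the transmitted message $m$ and an output $\by$ with $W^N(\by|\bx(m))>0$.
Let $V$ be the conditional type of $\by$ given $\bx(m)$, and put $D=D(V\|W|P)<\infty$.
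Since $I(P,V)=R+z_m$, we have $D\ge e_W(z_m)$.

If a message $i\ne m$ is listed, then $z_i>F(z_m)$, so
\[ D+z_i\ \ge\ e_W(z_m)+F(z_m)\ \ge\ \Ei. \]
If $m$ is not listed, then $z_m\le F(t)$ with $t=|z_i|^+$ for some $i\ne m$, so
\[ D+t\ \ge\ e_W(F(t))+t\ \ge\ \Ee. \]
Exponentiate these inequalities. Sum the first over the listed $i\ne m$, and use
$2^{Nt}\le S_m(\by)$ in the second. This gives
\[ \Ni\le 2^{N(D-\Ei)}S_m(\by),\qquad
   \mathbf 1\{\calE_\emptyset\}\le 2^{N(D-\Ee)}S_m(\by). \]
Multiply by $W^N(\by|\bx(m))$. By (\ref{eq:lik}) the factor $2^{ND}$ cancels. Summing over
$\by$ and averaging over $m$ proves (i).

\medskip\noindent
{\bf (ii)} By (\ref{eq:lik}), $2^{-NH(\by|\bx)}=V^N(\by|\bx)$ when $V$ is the conditional
type of $\by$. There are at most $K$ such $V$, and each $V^N(\cdot|\bx)$ sums to one.
Therefore
\begin{equation}
   \sum_{\by}2^{-NH(\by|\bx)}\le K,\qquad\mbox{and symmetrically}\qquad
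   \sum_{\bx}2^{-NH(\bx|\by)}\le K. \label{eq:shtarkov}
\end{equation}
For fixed $\by$ and $\bx$ uniform on $T_P$, the second bound and (\ref{eq:size}) give
\[ \eE\big[2^{NI(\bx;\by)}\big]=\frac{2^{NH(P)}}{|T_P|}\sum_{\bx\in T_P}2^{-NH(\bx|\by)}
   \le(N+1)^{|\calX|}K. \]
Since $M-1\le2^{NR}$, it follows that $\eE[S_m(\by)]\le2(N+1)^{|\calX|}K$ for every $\by$.
As $S_m(\by)$ is independent of $\bx(m)$, the first bound in (\ref{eq:shtarkov}) proves (ii).

\medskip\noindent
{\bf (iii)} Parts (i) and (ii) give the exponents at $P_N$, and it remains to pass to $P$.
Let $f(P,W)$ denote either exponent in the form (\ref{eq:single}). For continuous $F$, both
choices of $g$ are lower semicontinuous. So $f$, a minimum over a compact set, is lower
semicontinuous in $(P,W)$. It is upper semicontinuous in $W$, because $D(V\|W|P)$ is a
continuous $[0,\infty]$-valued function of $W$.

Fix $c<\infty$ and $\epsilon>0$. Suppose that $f(P_N,W_N)<\min\{f(P,W_N),c\}-\epsilon$ for
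infinitely many $N$ and some channels $W_N$. A limit point $W$ of these channels would
satisfy $f(P,W)\le\min\{f(P,W),c\}-\epsilon$, which is impossible. \hfill$\Box$

\section{Proof of Proposition~\ref{prop:tangent}}
\label{app:tangent}

In case (i), set $u=0$ and $v=\Delta$. In case (ii), take $u$ and $v$ as in the statement.
In both cases $\alpha=e(u)+v$ and $F(t)=v+\lambda(|t|^+-u)$. The functions
\[ t\mapsto e(t)+F(t)\qquad\mbox{and}\qquad t\mapsto t+e(F(t)) \]
are convex on $[0,\infty)$. Their right derivatives at $u$ are $\lambda-s(u)$ and
$1-\lambda s(v)$. In case (i) both are nonnegative and $u$ is the left endpoint; in case
(ii) both vanish. So both functions are minimal at $u$. Negative $t$ cannot lower the first,
since there $F(t)=F(0)$ and $e(t)\ge e(0)$. By (\ref{eq:exp}), the exponents of $F$ are
$e(u)+v$ and $u+e(v)$.

Conversely, every feasible $G$ has $G(u)\ge\alpha-e(u)=v$. Hence
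$\Ee(\scrW,G)\le u+e(G(u))\le u+e(v)$, and $F$ is optimal.

It remains to find $u$ in case (ii). There $s(0)>0$, so $\alpha-e(t)>\Delta\ge R_\infty-R$
for $t>0$. The right derivative of a lower semicontinuous convex function is
right-continuous, and it is continuous where the function is differentiable
\cite[Theorem~24.1]{Rock}. Thus $s(t)\,s(\alpha-e(t))$ is continuous for $t>0$ and tends to
$s(0)s(\Delta)>1$ as $t\downarrow0$. It vanishes for large $t$, so it equals 1 at some $u>0$.
\hfill$\Box$

\section{Counterexamples to the Two Printed Clauses}
\label{app:amend}

{\bf The formulas below the critical rate.}
Take the class of Sec.~\ref{sec:BSC}, with $\Delta=0$ and $R$ below the critical rate.
Thus $s(w)=1$ for some $w>0$, and $s>1$ on $[0,w)$. By (\ref{eq:value}), $\Ee^L(\alpha)$ is
the infimum over $t\ge0$ of $\varphi(t)=t+e(e(0)-e(t))$. The value given in
\cite[Prop.~5.3(iii)--(iv)]{Moulin} is $t_0+e(w)=\varphi(t_0)$, where $e(0)-e(t_0)=w$.
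But $0<t_0<w$, so
\[ \varphi'(t_0)=1-s(t_0)s(w)<0, \]
and the printed value is strictly too large. The discrepancy comes from
\cite[(D.4)]{Moulin}, which takes $(F^{-1})'(t)$ to be $1/F'(t)$ instead of $1/F'(F^{-1}(t))$.

\medskip\noindent
{\bf The minimax equality.}
Assume the slope condition of Prop.~\ref{prop:universal}, and let $e(\Delta)>0$.
For $W\in\scrW$ put $\delta_W=e_W(0)-e(0)\ge0$. The function
$\Delta-\delta_W+\lambda|t|^+$ has incorrect-message exponent $\alpha=e(0)+\Delta$ on $W$.
Using the tangent to $e_W$ at $\Delta$, we find that its erasure exponent is at least
\[ \inf_{t\ge0}\,[\,t+e_W(\Delta)-s_W(\Delta)(\lambda t-\delta_W)\,]
   =e_W(\Delta)+\delta_W\,s_W(\Delta). \]
Convexity and $e_W(\Delta+\log|\calX|)=0$ give $s_W(\Delta)\ge e(\Delta)/\log|\calX|>0$.
By compactness, the left side of (\ref{eq:game}) therefore exceeds $e(\Delta)$ unless some
$W$ has $\delta_W=0$ and $e_W(\Delta)=e(\Delta)$. On the other hand,
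$\Ee^L(\alpha)\le e(\Delta)$ by taking $t=0$ in (\ref{eq:value}). So a common minimizer is
necessary for equality.

A common minimizer need not exist. Consider additive noise modulo 3 whose distribution $p$
has three distinct positive entries. Additive test channels show that $E_{sp}(r,P,W)$ is at
most $\min\{D(Q\|p):H(Q)\ge\log3-r\}$. Averaging over shifts gives equality for uniform $P$,
which is therefore optimal on both sides of (\ref{eq:game}).

For $r$ between zero and capacity, the unique minimizer is $Q\propto p^{\gamma(r)}$, with
$\gamma(r)\in(0,1)$ strictly increasing. The constraint on $Q$ does not involve $p$. By the
envelope theorem, the derivative of $E_{sp}(r)$ along a perturbation $\eta$ of $p$ is a
negative multiple of $\sum_z p(z)^{\gamma(r)-1}\eta(z)$, and it is continuous in $p$.

Choose $R<R+\Delta$ strictly between the critical rate and capacity. The vectors $\mathbf 1$,
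$p^{\gamma(R)-1}$ and $p^{\gamma(R+\Delta)-1}$ are linearly independent, since a nontrivial
combination of three distinct powers has at most two positive roots. So some $\eta$ with
$\sum_z\eta(z)=0$ raises $E_{sp}(R)$ and lowers $E_{sp}(R+\Delta)$. Let $\scrW$ be a short
segment through $p$ in the direction $\eta$. It satisfies the hypotheses of
\cite[Prop.~5.5]{Moulin} with $\lambda=1$, but the two minimizers lie at opposite ends.

\end{document}
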